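\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lm}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}

\title{A Short Proof of the Lin--Tarantello--Yang Theorems\\ on Fractional Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lin, Tarantello, and Yang on the existence, uniqueness, sign, and quantized integrals of solutions to the master equations for fractional vortices. With a suitable background function, coercivity of the action reduces to a pointwise inequality for its integrand, so one minimization solves both the doubly periodic and the planar problem. Regularity, decay, and uniqueness follow from one convexity inequality. The sign estimates follow from comparing two maxima.
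\end{abstract}

\section{Introduction}

In the Abelian Higgs model at critical coupling, a configuration with vortices at $p_1,\dots,p_N$ is determined by the function $u=\ln|\phi|^2$, where $\phi$ is the Higgs field. This function solves
\begin{equation}\label{taubes}
\Delta u=\e^u-1+4\pi\sum_{s=1}^N\delta_{p_s}.
\end{equation}
Taubes \cite{T,JT} solved \eqref{taubes} on the plane for every choice of the points. On a doubly periodic domain $\Om$ it is solvable exactly when $4\pi N<|\Om|$; see \cite{WY}.

The fractional vortices of Eto et al.\ \cite{Eto} occur in models with several Higgs fields, and lead to a scalar equation and a system with several exponential terms. Lin, Tarantello, and Yang \cite{LTY} obtained sharp theorems for both, building on the direct method of Lieb and Yang \cite{LY}. Their proof has two long steps. The first is coercivity on the plane \cite[\S5]{LTY}, which takes different integral estimates for the positive and negative parts of a function. The second is the sign estimate for the system \cite[\S6]{LTY}, which passes through a preliminary study of two auxiliary combinations of the unknowns.

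Existence has since been studied in greater generality. On compact manifolds, Baptista \cite{Ba} derived a solvability criterion for linear torus actions from the Hitchin--Kobayashi correspondence. Miyatake \cite{Mi} proved it directly, using the Jensen and Poincar\'e inequalities and a constrained minimization in a higher-order Sobolev space. On the plane, Venugopalan and Woodward \cite{VW} classified vortices for a large class of group actions by heat flow, exhaustion, and the exclusion of bubbling.

The purpose of this paper is to prove Theorems 2.1 and 2.2 of \cite{LTY} in full by more elementary means, without using any of these results. The proof rests on three observations. First, if the background function is a logarithm cut off at a large radius, the error it creates is small and compactly supported, and the potential absorbs it \emph{pointwise}. Coercivity then needs none of the Jensen, Poincar\'e, or Sobolev inequalities. Second, one inequality for $\Delta\sqrt{1+|z|^2}$ gives regularity, decay, and uniqueness, so the Moser--Trudinger inequality is not needed either. Third, in the sign estimate, each of two nonnegative maxima is at most a fixed proper fraction of the other, so both vanish.

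Several ingredients are borrowed. Cut-off logarithms are a standard choice of background, and our large radius plays the role of the large parameter $\mu$ in \cite{T,JT,LTY}. Lemma \ref{kato} is a smooth form of Kato's inequality \cite{K}, used for locally integrable solutions in the manner of Brezis \cite{Br}. In the compact case, Miyatake \cite{Mi} splits the potential into functions of one variable and uses monotonicity to get a supremum bound, as we do. The cut-off computation of the flux, the equations \eqref{w}, and the idea of comparing their exponential terms come from \cite[\S6]{LTY}.

The theorems are stated in \S2, together with a vector formulation that covers both equations. That formulation is proved in \S3 and \S4 and specialized in \S5. The sign estimates for the system are proved in \S6, and \S7 records the degenerate cases that the argument also covers.

\section{The equations and the main theorems}

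Throughout, $X$ is either $\R^2$ or the flat torus given by a doubly periodic domain $\Om$, and $\|\cdot\|_1$ is the norm of $L^1(X)$. A \emph{solution} is a locally integrable function for which the exponential terms are locally integrable and the equation holds in the sense of distributions. We shall see that every solution is classical away from the vortices.

The scalar master equation is
\begin{equation}\label{scalar}
\Delta u=\lm\big(m|A|^2\e^{mu}+n|B|^2\e^{nu}-\xi\big)+4\pi\sum_{s=1}^N\delta_{p_s},
\end{equation}
where $\lm>0$, $m,n\ge0$, $A,B\in\mathbb C$, and the points may be repeated.

\begin{theorem}[\cite{LTY}]\label{t1}
Suppose that $\xi=m|A|^2+n|B|^2>0$.
\begin{itemize}
\item[(i)] Equation \eqref{scalar} is solvable on $\Om$ if and only if $4\pi N/\lm<\xi|\Om|$.
\item[(ii)] On $\R^2$ it has a solution vanishing at infinity, and the decay is exponential.
\item[(iii)] In either case the solution is unique, is negative if $N\ge1$, and satisfies
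\begin{equation}\label{q0}
m|A|^2\|1-\e^{mu}\|_1+n|B|^2\|1-\e^{nu}\|_1=4\pi N/\lm.
\end{equation}
\end{itemize}
\end{theorem}

The system of master equations is
\begin{equation}\label{system}
\begin{aligned}
\Delta u_1&=\lm_1\big(m|A|^2\e^{mu_1}+|B|^2\e^{u_1+u_2}+|C|^2\e^{u_1-u_2}-\xi_1\big)+4\pi\sum_{s=1}^{N_1}\delta_{p_{1,s}},\\
\Delta u_2&=\lm_2\big(|B|^2\e^{u_1+u_2}-|C|^2\e^{u_1-u_2}-\xi_2\big)+4\pi\sum_{s=1}^{N_2}\delta_{p_{2,s}},
\end{aligned}
\end{equation}
where $m,\lm_1,\lm_2>0$, $\xi_1,\xi_2\in\R$, and $A,B,C\in\mathbb C$. As in \cite{LTY}, the term $\e^{u_1-u_2}$ is kept regular by requiring
\begin{equation}\label{incl}
\{p_{2,1},\dots,p_{2,N_2}\}\subset\{p_{1,1},\dots,p_{1,N_1}\},\quad\text{counting multiplicities}.
\end{equation}
The vacuum constraint is
\begin{equation}\label{vac}
\xi_1=m|A|^2+|B|^2+|C|^2,\qquad \xi_2=|B|^2-|C|^2.
\end{equation}

\begin{theorem}[\cite{LTY}]\label{t2}
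Suppose that $B\ne0$, $C\ne0$, and \eqref{incl} holds.
\begin{itemize}
\item[(i)] The system \eqref{system} is solvable on $\Om$ if and only if, for both signs,
\begin{equation}\label{area}
4\pi\Big(\frac{N_1}{\lm_1}\pm\frac{N_2}{\lm_2}\Big)<(\xi_1\pm\xi_2)|\Om|.
\end{equation}
\item[(ii)] Under \eqref{vac}, it has a solution on $\R^2$ vanishing at infinity, and the decay is exponential.
\item[(iii)] In either case the solution is unique.
\item[(iv)] Suppose that \eqref{vac} holds and that
\begin{equation}\label{small}
\lm_2>\lm_1,\qquad \xi_2>0,\qquad
m|A|^2<\min\Big\{1,\frac2m\Big\}\Big(\frac{\lm_2}{\lm_1}-1\Big)|C|^2.
\end{equation}
Then $u_1\pm u_2<0$ and $u_1<0$ if $N_1\ge1$. Moreover,
\begin{equation}\label{q12}
\begin{aligned}
m|A|^2\|1-\e^{mu_1}\|_1+2|B|^2\|1-\e^{u_1+u_2}\|_1&=4\pi\Big(\frac{N_1}{\lm_1}+\frac{N_2}{\lm_2}\Big),\\
m|A|^2\|1-\e^{mu_1}\|_1+2|C|^2\|1-\e^{u_1-u_2}\|_1&=4\pi\Big(\frac{N_1}{\lm_1}-\frac{N_2}{\lm_2}\Big).
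\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

The strict inequalities require at least one vortex, since otherwise the solution is zero. This is also assumed in \cite[\S6]{LTY}.

It saves work to write both problems as one equation for $u:X\to\R^d$:
\begin{equation}\label{eq}
\Delta u=\Lambda\nabla W(u)+4\pi\sum_{p\in S}\nu_p\delta_p,
\qquad W(t)=\sum_k a_k(\e^{q_k\cdot t}-1)-\xi\cdot t.
\end{equation}
Here $\Lambda$ is a diagonal matrix with positive diagonal entries, both sums are finite, $a_k>0$, and $q_k,\xi,\nu_p\in\R^d$. We put $\nu=\sum_p\nu_p$ and assume that
\begin{equation}\label{hyp}
\text{the $q_k$ span $\R^d$},\qquad q_k\cdot\nu_p\ge0\quad\text{for all $k$ and $p$}.
\end{equation}
The first condition makes the Hessian of $W$ positive definite everywhere.

\begin{theorem}\label{t3}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] Equation \eqref{eq} is solvable on $\Om$ if and only if
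\begin{equation}\label{cone}
\eta:=\xi-\frac{4\pi}{|\Om|}\Lambda^{-1}\nu=\sum_k b_kq_k\quad\text{for some numbers } b_k>0.
\end{equation}
\item[(ii)] If $\nabla W(0)=0$, it has a solution on $\R^2$ vanishing at infinity, and the decay is exponential.
\item[(iii)] In either case the solution is unique. It is $C^2$ off $S$, the function $u-\nu_p\ln|x-p|^2$ is $C^2$ near each $p\in S$, and
\begin{equation}\label{flux}
\int_X\nabla W(u)\dd x=-4\pi\Lambda^{-1}\nu.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{cone} is the criterion of \cite{Ba,Mi}.

Apart from measure theory, weak compactness, and the Green function of the torus, we use only the following textbook facts; see \cite{GT}.
\begin{itemize}
\item On a disk, $W^{1,1}$ embeds compactly in $L^1$ (Rellich).
\item Subharmonic functions satisfy the mean value inequality.
\item If $\Delta v$ is locally bounded, then $v\in C^1$. If $\Delta v$ is locally H\"older continuous, then $v\in C^2$.
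\item Let $w\in C^2$ satisfy $\Delta w\ge Kw$ on a connected open set, with $K\ge0$ constant. If $w$ attains a nonnegative maximum, it is constant (the strong maximum principle).
\end{itemize}

\section{Proof of Theorem \ref{t3}: minimization}

We may take $\Lambda$ to be the identity. Indeed, multiplying $u$ and $\nu_p$ by $\Lambda^{-1/2}$, and $q_k$ and $\xi$ by $\Lambda^{1/2}$, reduces the equation, the hypotheses, and the conclusions to that case.

Fix $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$ and $\chi=1$ on the unit disk. We choose a function $\varphi$ such that $\Delta\varphi=4\pi\delta_0-\gamma$ with $\gamma$ smooth. On the torus, $\varphi$ is the Green function, with $\gamma=4\pi/|\Om|$. On the plane, we take
\[
\varphi(x)=\chi(x/R)\ln\big(|x|^2/R^2\big),
\]
where $R$ will be fixed below. Then $\gamma$ has compact support, and $\sup|\gamma|=O(R^{-2})$ by scaling. In both cases set
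\[
u^0(x)=\sum_{p\in S}\nu_p\varphi(x-p),\qquad g(x)=\sum_{p\in S}\nu_p\gamma(x-p).
\]
The function $u^0$ is integrable and compactly supported. Near $p$, the function $\e^{q_k\cdot u^0}$ is a smooth multiple of $|x-p|^{2q_k\cdot\nu_p}$, so by \eqref{hyp} it is bounded and H\"older continuous on $X$. With $u=u^0+v$, equation \eqref{eq} becomes
\begin{equation}\label{v}
\Delta v=\nabla W(u^0+v)+g.
\end{equation}

We measure the size of a vector by the smooth convex function
\[
\rho(t)=\sqrt{1+|t|^2}-1,
\]
which satisfies $0\le\rho(t)\le\min\{|t|,|t|^2\}$ and $|t|\le1+\rho(t)$.

\begin{lemma}\label{coercive}
On the torus, assume \eqref{cone}. On the plane, assume $\nabla W(0)=0$ and take $R$ large. Then there are $c>0$ and $F\in L^1(X)$ such that
\begin{equation}\label{pointwise}
W(t)+g(x)\cdot t\ge c\rho(t)-F(x),\qquad x\in X,\quad t\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
On the torus $\xi-g=\eta$. For $a,b>0$, the function $a\e^s-bs-b|s|$ is bounded below on $\R$. Hence, with $s_k=q_k\cdot t$ and a constant $F$,
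\[
W(t)+g\cdot t=\sum_k\big(a_k(\e^{s_k}-1)-b_ks_k\big)\ge\sum_kb_k|s_k|-F\ge c|t|-F.
\]
The last step holds because the $q_k$ span $\R^d$.

On the plane, $W$ and $\nabla W$ vanish at $0$ and the Hessian is positive definite. So $W(t)\ge2c|t|^2$ for $|t|\le1$, where $c>0$ depends only on $W$. For $|t|\ge1$, convexity gives $W(t)\ge|t|\,W(t/|t|)\ge2c|t|$. Thus
\begin{equation}\label{Wrho}
W\ge2c\rho.
\end{equation}
Fix $R$ so large that $|g|\le c$. Then
\[
W(t)+g\cdot t\ge2c\rho(t)-|g|\,(1+\rho(t))\ge c\rho(t)-|g|,
\]
and we take $F=|g|$.
\end{proof}

Under the assumptions of the lemma, define
\[
I(v)=\int_X\Big\{\frac12|\nabla v|^2+W(u^0+v)+g\cdot(u^0+v)\Big\}\dd x,
\qquad v\in W^{1,1}_\loc(X;\R^d),
\]
allowing the value $+\infty$. We have $I(0)<\infty$, and integrating \eqref{pointwise} gives
\begin{equation}\label{lower}
I(v)\ge\int_X\Big\{\frac12|\nabla v|^2+c\rho(u^0+v)\Big\}\dd x-\|F\|_1.
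\end{equation}
Since $|v|\le|u^0|+1+\rho(u^0+v)$, a minimizing sequence is bounded in $W^{1,1}$ on every disk, and its gradients are bounded in $L^2(X)$. By Rellich's theorem, a diagonal subsequence converges in $L^1_\loc$ and almost everywhere to some $v$, with gradients converging weakly in $L^2(X)$. The Dirichlet integral is weakly lower semicontinuous, and by \eqref{pointwise} Fatou's lemma applies to the rest of $I$. Therefore $v$ is a minimizer.

Put $u=u^0+v$. By \eqref{lower}, $\rho(u)\in L^1(X)$. Since $I(v)$ is finite and $u\in L^1_\loc$, each $\e^{q_k\cdot u}$ is locally integrable. For $\psi\in C_c^\infty(X;\R^d)$ we may therefore differentiate $I(v+s\psi)$ at $s=0$ under the integral sign. This gives \eqref{v} in the sense of distributions, so $u$ solves \eqref{eq}.

\section{Proof of Theorem \ref{t3}: regularity, decay, and uniqueness}

All three properties come from the next lemma. Note that $\nabla\rho(t)=t/\sqrt{1+|t|^2}$ is a positive multiple of $t$ and has length less than $1$.

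\begin{lemma}\label{kato}
If $z$ and $\Delta z$ are locally integrable $\R^d$-valued functions on an open set, then $\Delta[\rho(z)]\ge\nabla\rho(z)\cdot\Delta z$ there in the sense of distributions.
\end{lemma}

\begin{proof}
For smooth $z$, the difference of the two sides is $\sum_iD^2\rho(z)(\partial_iz,\partial_iz)\ge0$. In general, take mollifications $z_\varepsilon$. Then $z_\varepsilon\to z$ and $\Delta z_\varepsilon\to\Delta z$ in $L^1_\loc$ and almost everywhere. Since $\nabla\rho$ is bounded and continuous, the inequality passes to the limit.
\end{proof}

\noindent\emph{Regularity.} Let $u=u^0+v$ be any solution. The function $f=|\nabla W(u^0)+g|$ is bounded. By convexity, $v\cdot\big(\nabla W(u^0+v)-\nabla W(u^0)\big)\ge0$, so \eqref{v} and Lemma \ref{kato} give
\[
\Delta[\rho(v)]\ge\nabla\rho(v)\cdot\big(\nabla W(u^0)+g\big)\ge-f.
\]
Regard functions on the torus as periodic functions on $\R^2$. On the unit disk $B_1(x)$ centered at $x$, the function $y\mapsto\rho(v(y))+\frac14|y-x|^2\sup_{B_1(x)}f$ is subharmonic. Hence, at every Lebesgue point $x$ of $\rho(v)$,
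\begin{equation}\label{mean}
\rho(v(x))\le\frac1\pi\int_{B_1(x)}\rho(v)\dd y+\frac18\sup_{B_1(x)}f.
\end{equation}
Thus $v$ is locally bounded. By \eqref{v} so is $\Delta v$, and therefore $v\in C^1$. The right side of \eqref{v} is then locally H\"older continuous, so $v\in C^2$. This is the regularity stated in (iii).

\medskip
\noindent\emph{Decay.} Let $u$ be the planar solution found in \S3. Outside a large disk, $v=u$ and $f=0$. Since $\rho(u)\in L^1(\R^2)$, inequality \eqref{mean} shows that $u(x)\to0$ as $|x|\to\infty$.

Choose $r_0>0$ so that $u^0=0$ and $|u|\le1$ for $|x|\ge r_0$. Convexity and \eqref{Wrho} give $t\cdot\nabla W(t)\ge W(t)\ge2c\rho(t)$. So Lemma \ref{kato} yields $\Delta[\rho(u)]\ge c\rho(u)$ for $|x|>r_0$. The function $h=\e^{-\sqrt c\,(|x|-r_0)}$ satisfies $\Delta h\le ch$ there. The difference $\rho(u)-h$ is nonpositive on $|x|=r_0$, vanishes at infinity, and cannot have a positive interior maximum. Hence $|u|^2/3\le\rho(u)\le h$ for $|x|\ge r_0$. This proves (ii), and shows that $\nabla W(u)$ is integrable.

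\medskip
\noindent\emph{Uniqueness and flux.} Put $\chi_r(x)=\chi(x/r)$ on the plane and $\chi_r=1$ on the torus. On the plane, $\Delta\chi_r$ is supported in $|x|\ge r$, and its $L^1$ norm does not depend on $r$. Thus
\begin{equation}\label{cut}
\lim_{r\to\infty}\int_X\zeta\,\Delta\chi_r\dd x=0
\end{equation}
for every $\zeta\in L^1_\loc(X)$, provided in the planar case that $\zeta$ vanishes at infinity.

Let $u$ and $\tilde u$ be two solutions, vanishing at infinity if $X=\R^2$, and put $z=u-\tilde u$. Then $\Delta z=\nabla W(u)-\nabla W(\tilde u)$. By strict convexity, $\nabla\rho(z)\cdot\Delta z$ is nonnegative, and it is positive almost everywhere on $\{z\ne0\}$. Fatou's lemma, Lemma \ref{kato}, and \eqref{cut} give
\[
\int_X\nabla\rho(z)\cdot\Delta z\dd x\le\liminf_{r\to\infty}\int_X\rho(z)\Delta\chi_r\dd x=0.
\]
So $z=0$.

Testing \eqref{eq} with $\chi_r$ and using \eqref{cut} gives \eqref{flux}. On the torus, \eqref{flux} says that \eqref{cone} holds with $b_k=a_k|\Om|^{-1}\int_\Om\e^{q_k\cdot u}\dd x>0$. Thus \eqref{cone} is also necessary, and Theorem \ref{t3} is proved.\qed

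\section{Proof of Theorem \ref{t1} and of Theorem \ref{t2}(i)--(iii)}

For \eqref{scalar}, take $d=1$ and $\Lambda=\lm$, and let $\nu_p$ be the multiplicity of $p$. The pairs $(a_k,q_k)$ are $(|A|^2,m)$ and $(|B|^2,n)$, where a pair with a zero entry is omitted. At least one pair remains because $\xi>0$. Condition \eqref{cone} reads $\eta>0$, and $W'(0)=0$ by assumption. So Theorem \ref{t3} gives parts (i) and (ii) of Theorem \ref{t1}, and uniqueness.

Off the vortices, the inequality $\e^s-1\ge s$ gives $\Delta u\ge\lm(m^2|A|^2+n^2|B|^2)u$. Let $N\ge1$. The function $u$ tends to $-\infty$ at the vortices, and it is periodic or vanishes at infinity. If it were nonnegative somewhere, it would attain a nonnegative maximum, contrary to the strong maximum principle. Hence $u<0$, and \eqref{flux} becomes \eqref{q0}. For $N=0$, uniqueness gives $u=0$. This proves Theorem \ref{t1}.

For \eqref{system}, take $d=2$, $\Lambda=\mathrm{diag}(\lm_1,\lm_2)$, and
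\[
a_0=|A|^2,\ \ q_0=(m,0);\qquad a_1=|B|^2,\ \ q_1=(1,1);\qquad a_2=|C|^2,\ \ q_2=(1,-1),
\]
omitting the term $k=0$ from $W$ if $A=0$. Let the components of $\nu_p$ be the multiplicities of $p$ in the two lists of vortices. Then \eqref{incl} gives \eqref{hyp}, and \eqref{vac} says that $\nabla W(0)=0$. The equation in \eqref{cone} is equivalent to
\[
\eta_1+\eta_2=mb_0+2b_1,\qquad \eta_1-\eta_2=mb_0+2b_2,
\]
with $b_0$ absent if $A=0$. It has a positive solution exactly when $\eta_1\pm\eta_2>0$, as one sees by taking $b_0$ small. This is condition \eqref{area}. So Theorem \ref{t3} gives parts (i)--(iii) of Theorem \ref{t2}.

\section{Proof of Theorem \ref{t2}(iv): pointwise estimates}

We keep the notation $a_0,a_1,a_2$ and set
\[
\sigma=\lm_2+\lm_1,\qquad\tau=\lm_2-\lm_1,\qquad\theta=\max\{1,m/2\},\qquad\kappa=\lm_1ma_0\theta.
\]
Conditions \eqref{vac} and \eqref{small} give
\begin{equation}\label{const}
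0<\tau<\sigma,\qquad 0\le\kappa<\tau\min\{a_1,a_2\}.
\end{equation}

Let $w_1=u_1+u_2$ and $w_2=u_1-u_2$. By Theorem \ref{t3}(iii), each $\e^{w_i}$ extends continuously to $X$, and $w_i$ is $C^2$ on $D_i=\{\e^{w_i}>0\}$. The set $D_i$ has finite complement, so it is connected. Adding and subtracting the equations \eqref{system}, we find for $\{i,j\}=\{1,2\}$ that
\begin{equation}\label{w}
\Delta w_i=\lm_1ma_0(\e^{mu_1}-1)+\sigma a_i(\e^{w_i}-1)-\tau a_j(\e^{w_j}-1)\quad\text{on }D_i.
\end{equation}
Split $\e^{w_i}-1=P_i-Q_i$ into its positive and negative parts. Then $\e^{w_i}\ge1-Q_i$ and $0\le Q_i\le1$. Using Bernoulli's inequality in the last step, we get
\[
\e^{mu_1}=(\e^{w_1}\e^{w_2})^{m/2}\ge\big[(1-Q_1)(1-Q_2)\big]^\theta\ge1-\theta(Q_1+Q_2).
\]
Substituting this in \eqref{w} gives
\begin{equation}\label{key}
\Delta w_i+(\sigma a_i+\kappa)Q_i\ \ge\ \sigma a_iP_i-\tau a_jP_j+(\tau a_j-\kappa)Q_j\quad\text{on }D_i.
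\end{equation}
The coefficient of $Q_j$ is positive by \eqref{const}.

Let $M_i=\max_Xa_iP_i$. This maximum exists because $P_i$ is continuous and nonnegative, and is periodic or vanishes at infinity. If $M_i>0$, it is attained at a positive maximum point of $w_i$, where $\Delta w_i\le0$ and $Q_i=0$. So \eqref{key} gives
\[
\sigma M_i\le\tau M_j.
\]
This also holds if $M_i=0$. Adding the inequalities for $i=1,2$ and using $\tau<\sigma$, we obtain $M_1=M_2=0$. That is, $w_1,w_2\le0$.

Now $P_1=P_2=0$ and $Q_i=1-\e^{w_i}\le-w_i$, so \eqref{key} gives $\Delta w_i\ge(\sigma a_i+\kappa)w_i$. Suppose that $w_i$ vanishes at some point. By the strong maximum principle it vanishes on all of $D_i$, and then \eqref{key} forces $Q_j=0$ on $D_i$. Thus $u_1=u_2=0$ off a finite set. This is impossible if $N_1\ge1$, since $u_1$ tends to $-\infty$ at a vortex. Hence for $N_1\ge1$ we have $w_1<0$, $w_2<0$, and $u_1=(w_1+w_2)/2<0$.

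Finally, the sum and the difference of the two components of \eqref{flux} are
\[
\int_X\big\{ma_0(1-\e^{mu_1})+2a_i(1-\e^{w_i})\big\}\dd x=4\pi\Big(\frac{N_1}{\lm_1}\pm\frac{N_2}{\lm_2}\Big),
\]
with the upper sign for $i=1$ and the lower sign for $i=2$. Both terms of the integrand are nonnegative, so these are the identities \eqref{q12}. Theorem \ref{t2} is proved.\qed

\section{Degenerate cases}

Any two of $q_0,q_1,q_2$ span $\R^2$. So Theorem \ref{t3} also applies to \eqref{system} when $A\ne0$ and exactly one of $B$ and $C$ vanishes. Condition \eqref{incl} is needed only if $C\neq0$.

On the plane, under \eqref{vac}, there is again exactly one solution vanishing at infinity. On $\Om$, condition \eqref{cone} shows that a solution exists, and is then unique, exactly when
\[
\eta_1>\eta_2>0\quad\text{if }C=0,\qquad\qquad \eta_1>-\eta_2>0\quad\text{if }B=0,
\]
where $\eta_j=\xi_j-4\pi N_j/(\lm_j|\Om|)$. This recovers \cite[Theorem 5.2]{LTY} and the corresponding cases of \cite[Theorem 7.1]{LTY}.

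If only one of $A,B,C$ is nonzero, the system reduces to an equation of type \eqref{taubes} and a linear equation. That situation lies outside Theorem \ref{t2} and is discussed in \cite[\S7 and \S8]{LTY}.

\end{document}
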